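\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\tM}{\widetilde{\mathfrak{M}}}
\newcommand{\m}{\mathbf{m}}

\begin{document}
\title[Torus manifolds with codimension one extended actions]{Topological classification of all simply connected torus manifolds with codimension one extended actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Torus manifold, Cohomogeneity one, Sphere bundle, Projective bundle, Cohomological rigidity, Fibre homotopy type}
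\subjclass[2020]{Primary 57S25; Secondary 55R25, 57R67, 57S12}

\begin{abstract}
Let $\tM$ be the class of simply connected torus manifolds with codimension one extended actions. Choi and Kuroki showed that a certain subclass is classified by cohomology rings and real characteristic classes, and asked whether this is true in general.

We classify the whole of $\tM$ up to diffeomorphism, homeomorphism and homotopy equivalence. The answer to their question for $\tM$ is affirmative up to dimension $10$ and negative in every even dimension from $12$ on. The missing invariant is a homotopy invariant: two members of $\tM$ are diffeomorphic if and only if some homotopy equivalence between them preserves the first two Pontrjagin classes. We also determine the cohomologically rigid members of $\tM$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

A \emph{torus manifold} is a closed connected oriented smooth $2d$-manifold on which the torus $T^d$ acts effectively and with a fixed point. It has a \emph{codimension one extended action} if the action extends to a compact connected Lie group with maximal torus $T^d$ whose principal orbits are hypersurfaces. Let $\tM$ be the class of simply connected manifolds of this kind. By Kuroki's equivariant classification \cite{K} (see also \cite{W1} and the list in \cite[Section 1]{CK}), its members are the manifolds
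\begin{equation}\label{eq:list}
\prod_{j=1}^b S^{2m_j}\times P(k_1L\oplus\C^{k_2})
\quad\text{and}\quad
\prod_{j=1}^b S^{2m_j}\times S(kL\oplus\R^{2q+1}).
\end{equation}
Here $L$ is a complex line bundle over $\prod_{i=1}^a\C P^{\ell_i}$, $kL$ is its $k$-fold Whitney sum, and $P(\cdot)$ and $S(\cdot)$ denote the projective bundle and the unit sphere bundle.

Choi and Kuroki \cite{CK} studied the subclass $\mM$ given by $a=1$ and $b=0$. Their main theorem says that the cohomology ring and the \emph{real characteristic classes}, that is, the Pontrjagin and Stiefel--Whitney classes, determine the diffeomorphism type in $\mM$. It also says when fewer invariants suffice. They then posed the following problem; see also \cite[Problem 3.6]{CMS2}.

\begin{problem}[{\cite[Section 5]{CK}}]\label{prob}
Do the cohomology ring and the real characteristic classes classify the torus manifolds with codimension one extended actions?
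\end{problem}

They asked the same for torus manifolds whose orbit spaces are homotopy cells. That version is answered negatively by the recent examples of Fu, Gong, Ivanov and Li \cite{FGIL}. These are toric manifolds with isomorphic cohomology rings and different homotopy types, and the isomorphisms are readily seen to preserve the real characteristic classes. They are $\C P^1$-bundles over bases which are not products of projective spaces, so they do not decide Problem~\ref{prob}. Earlier, Wiemeler \cite{W2} had constructed torus manifolds which are homotopy equivalent but not homeomorphic.

On the positive side, the projective bundles in \eqref{eq:list} are generalized Bott manifolds. Cohomological rigidity is known for generalized Bott manifolds with two stages or with the cohomology of a product of projective spaces \cite{CMS}, and for Bott manifolds \cite{CHJ}. When no fibre is $\C P^1$, it is also known under a Fano condition or a unit coefficient condition \cite{HT}. Each of these results covers only some of the projective bundles in \eqref{eq:list}.

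In this paper we classify $\tM$ with no restriction on $a$ or $b$ (Theorems~\ref{thm:main}, \ref{thm:A} and~\ref{thm:B}). We find that the theorem of Choi and Kuroki holds for all $a$ when $b=0$, and for all members of $\tM$ of dimension at most $10$. It fails in every even dimension $\ge12$, so the answer to Problem~\ref{prob} is negative. The statement which is true throughout $\tM$ is that a homotopy equivalence preserving $p_1$ and $p_2$ implies a diffeomorphism.

The new feature of the case $b>0$ is that the twisting can sometimes be moved from one sphere to another of a different dimension. The cohomology ring and the characteristic classes need not record which sphere is twisted. We show by surgery that the twisting can be moved exactly when the sphere bundles are fibre homotopy trivial. This is an unstable condition, and it cannot be replaced by its stable analogue (Example~\ref{ex:16}).

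Section~\ref{sec:2} fixes the notation and lists the invariants. Section~\ref{sec:3} contains the statements and some algebraic lemmas. The proofs and examples are in Section~\ref{sec:4}, and Section~\ref{sec:5} records what remains open.

\section{Topological invariants}\label{sec:2}

Cohomology has integer coefficients unless otherwise stated, and ring isomorphisms are graded. Let
\[
X=\prod_{i=1}^a\C P^{\ell_i},\qquad H^*(X)=\Z[x_1,\dots,x_a]/\langle x_1^{\ell_1+1},\dots,x_a^{\ell_a+1}\rangle,
\]
where $a\ge0$ and $\ell_i\ge1$. For $u=\sum\rho_ix_i$, let $L_u$ be the line bundle with $c_1(L_u)=u$. The \emph{support} of $u$ is $\{i\mid\rho_i\ne0\}$. We write $X_u$ for the product of the factors in the support, so that $L_u$ is pulled back from $X_u$. The \emph{height} $h(v)$ of a class $v$ of degree two is the largest $j\ge0$ with $v^j\ne0$. Thus $h(u)=\dim_\C X_u$.

The symbol $\m$ denotes a finite multiset of integers $\ge2$, and $S^{\m}=\prod_{m\in\m}S^{2m}$. A factor $S^2$ in \eqref{eq:list} can be absorbed into $X$, and $S(L\oplus\R)\cong P(L\oplus\C)$. Therefore $\tM$ consists of the following two families.

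\subsection{Topological invariants of projective bundles}
For $k_1,k_2\ge1$, put $r=k_1+k_2$ and
\[
E=k_1L_u\oplus\C^{k_2},\qquad A(X,\m;k_1,k_2,u)=P(E)\times S^{\m}.
\]
The projective bundle formula gives
\begin{equation}\label{eq:ringA}
H^*(P(E))=H^*(X)[y]/\langle f\rangle,\qquad f=\sum_j c_j(E)y^{r-j}=(y+u)^{k_1}y^{k_2}.
\end{equation}
We call $P(E)$ and $A(X,\m;k_1,k_2,u)$ \emph{untwisted} if $u^2=0$ and $k_1u\equiv0\pmod r$, and \emph{twisted} otherwise. In the untwisted case $X_u$ is a point or $\C P^1$, so $E\cong rL_{k_1u/r}$ and $P(E)\cong X\times\C P^{r-1}$.

\subsection{Topological invariants of sphere bundles}
For $\m=\{n,m_1,\dots,m_b\}$ and $1\le k\le n$, put
\[
\eta=kL_u\oplus\R^{2n-2k},\qquad \xi=\eta\oplus\R,\qquad
B(X,\m;n,k,u)=S(\xi)\times\prod_{j=1}^bS^{2m_j}.
\]
Note that here $\m$ includes the entry $n$ belonging to the fibre $S^{2n}$. Let $e\in H^{2n}(X)$ be the Euler class of $\eta$. So $e=u^n$ if $k=n$, and $e=0$ if $k<n$.

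Let $M=B(X,\m;n,k,u)$. The space $S(\xi)$ is the fibrewise one-point compactification of $\eta$; let $z_0$ be the pull-back of the Thom class. The Leray--Hirsch theorem gives
\begin{equation}\label{eq:ringB}
H^*(M)=H^*(X)[z_0,\dots,z_b]/\langle z_0^2-ez_0,\ z_1^2,\dots,z_b^2\rangle,
\end{equation}
with $\deg z_0=2n$ and $\deg z_j=2m_j$. The tangent bundle of $M$ is stably the pull-back of $TX\oplus\xi$, whence
\begin{equation}\label{eq:char}
p(M)=p(X)(1+u^2)^k,\qquad w(M)=w(X)(1+u)^k.
\end{equation}

In both families the ring determines $\m$, because the multiplicity of $m\ge 2$ is the rank of the group of indecomposables of degree $2m$. The subring generated by $H^2$ is $H^*(P(E))$ in the first family and $H^*(X)$ in the second.

An untwisted manifold of the first family with $\m\ne\emptyset$ also belongs to the second, with $u=0$. Hence every member of $\tM$ is a twisted $A(X,\m;k_1,k_2,u)$, a product of complex projective spaces, or a $B(X,\m;n,k,u)$.

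\section{Main theorem and preliminaries}\label{sec:3}

\subsection{Main theorem}
A manifold $M\in\tM$ is \emph{cohomologically rigid} if each $M'\in\tM$ with $H^*(M')\cong H^*(M)$ is diffeomorphic to $M$. Let $\nu(M)$ be the number of diffeomorphism types of $M'\in\tM$ for which some isomorphism $H^*(M')\cong H^*(M)$ preserves the real characteristic classes. A diffeomorphism between products of complex projective spaces is \emph{standard} if it permutes the factors and conjugates some of them.

\begin{theorem}\label{thm:main}
Let $M,M'\in\tM$.
\begin{enumerate}
\item The following are equivalent: $M$ and $M'$ are diffeomorphic; they are homeomorphic; some homotopy equivalence between them preserves $p_1$ and $p_2$.
\item Let $s$ be the number of distinct entries of the multiset $\m$ of $M$. Then $\nu(M)\le\max\{1,s\}$, and this bound is attained for every $s$. Moreover, $\nu(M)=1$ if $\dim M\le10$, or if $H^*(M)$ is not the cohomology ring of a product of spheres and complex projective spaces.
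\item In every even dimension $\ge12$, there are two members of $\tM$ which are not homotopy equivalent, although an isomorphism of their cohomology rings preserves the real characteristic classes.
\item The cohomologically rigid members of $\tM$ are exactly the following:
\begin{enumerate}
\item the twisted manifolds $A(X,\m;k_1,k_2,u)$;
\item the products of complex projective spaces, and the products $S^\m$;
\item $B(X,\m;n,n,u)$ with $h(u)>2n$;
\item $B(X,\m;n,n,u)$ with $h(u)=2n$, provided that every $v\in H^2(X)$ with $v^{2n}=u^{2n}$ and $v^n\equiv u^n\pmod2$ is the image of $u$ under a standard diffeomorphism.
\end{enumerate}
\end{enumerate}
\end{theorem}

If $b=0$ in \eqref{eq:list}, then $s\le1$. So (2) contains the rigidity statement of \cite{CK} and extends it to all $a$.

We deduce Theorem~\ref{thm:main} from an explicit classification. Primes denote the data of $M'$. We say that a condition \emph{can be arranged} if $\m=\m'$ and there is a standard diffeomorphism $g\colon X\to X'$ such that the condition holds after $(X',u')$ is replaced by $(X,g^*u')$. This replacement does not change the diffeomorphism type of $M'$.

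\begin{theorem}\label{thm:A}
Let $M=A(X,\m;k_1,k_2,u)$ be twisted, and let $M'\in\tM$. The following are equivalent: $H^*(M)\cong H^*(M')$; $M$ and $M'$ are diffeomorphic; $M'$ is a twisted $A(X',\m';k_1',k_2',u')$ with $r'=r$, and it can be arranged that
\begin{equation}\label{eq:A}
\begin{gathered}
k_1u\equiv k_1'u'\pmod r,\qquad k_1k_2\,u^2=k_1'k_2'\,u'^2,\\
k_1k_2(k_2-k_1)\,u^3=k_1'k_2'(k_2'-k_1')\,u'^3.
\end{gathered}
\end{equation}
\end{theorem}

For the sphere bundles we need two conditions in $H^*(X)$:
\begin{gather}
e\equiv e'\pmod 2,\qquad e^2=e'^2;\label{eq:E}\\
ku\equiv k'u'\pmod2,\qquad ku^2=k'u'^2,\qquad ku^4=k'u'^4.\label{eq:C}
\end{gather}
If $n\ne n'$, then \eqref{eq:E} means that both $e$ and $e'$ are divisible by $2$ and have square zero.

\begin{theorem}\label{thm:B}
Let $M=B(X,\m;n,k,u)$ and $M'=B(X',\m';n',k',u')$.
\begin{enumerate}
\item $H^*(M)\cong H^*(M')$ if and only if \eqref{eq:E} can be arranged.
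\item Some isomorphism $H^*(M)\cong H^*(M')$ preserves the real characteristic classes if and only if \eqref{eq:E} and \eqref{eq:C} can be arranged simultaneously.
\item $M$ and $M'$ are homotopy equivalent if and only if it can be arranged that $S(\xi)$ and $S(\xi')$ are either fibre homotopy equivalent (so that $n=n'$) or both fibre homotopy trivial.
\item $M$ and $M'$ are diffeomorphic if and only if \eqref{eq:C} can be arranged and, in case $n\ne n'$, both $S(\xi)$ and $S(\xi')$ are fibre homotopy trivial.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:fht} turns fibre homotopy triviality into congruences when $h(u)\le3$, and into the vanishing of $J(kL_u)$ when $n\ge h(u)$.

\subsection{Preliminaries}

\begin{lemma}\label{lem:power}
Let $u,u'\in H^2(X)$ and $1\le j\le h(u)$. Suppose that $u'^j=cu^j$ with $c\in\Q\setminus\{0\}$. Then $u$ and $u'$ have the same support. If $j<h(u)$, then $u'=\lambda u$ for some $\lambda\in\Q$.
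\end{lemma}

\begin{proof}
The monomials occurring in $u^j$ are the $\prod x_i^{d_i}$, taken over the support, with $0\le d_i\le\ell_i$ and $\sum d_i=j$. Every variable in the support occurs in one of them. The same holds for $u'$, which gives the first claim.

Put $\lambda_i=\rho_i'/\rho_i$ on the support. Then $\prod\lambda_i^{d_i}=c$ for all these exponents. Let $j<h(u)$ and let $i\ne i'$ be in the support. We can choose exponents with $d_i>0$ and $d_{i'}<\ell_{i'}$. Lowering $d_i$ by one and raising $d_{i'}$ by one shows that $\lambda_i=\lambda_{i'}$.
\end{proof}

Let $\Lambda$ be a finite-dimensional graded commutative $\Q$-algebra generated by its degree two part $V$. Write $\Lambda=\operatorname{Sym}(V)/I$. We call a line $\Q v\subset V$ \emph{special} if the element $v^{h(v)+1}$ of $I$ does not lie in $VI$. Isomorphisms preserve special lines and their heights.

\begin{lemma}\label{lem:tensor}
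The special lines of $\Lambda_0\otimes\Lambda_1$ are those of $\Lambda_0$ together with those of $\Lambda_1$. In particular, the special lines of $H^*(X;\Q)$ are the $\Q x_i$, and every isomorphism $H^*(X')\to H^*(X)$ is induced by a standard diffeomorphism.
\end{lemma}

The realization of these isomorphisms by diffeomorphisms is due to Choi and Suh \cite{CS}.

\begin{proof}
Let $v=v_0+v_1$ with $v_i\in V_i$. Then $h(v)=h(v_0)+h(v_1)$. If both $v_i$ are non-zero, each term in the expansion of $v^{h(v)+1}$ is the product of some $v_i^{h(v_i)+1}$ with a monomial of positive degree. So $\Q v$ is not special. If $v_1=0$, then setting $V_1$ equal to zero shows that $v^{h(v)+1}$ lies in $VI$ if and only if it lies in $V_0I_0$. This proves the first assertion, and the second follows. An integral isomorphism must therefore send each $x_i'$ to some $\pm x_j$ of the same height.
\end{proof}

We shall also use Dold's theorem \cite{D} in the following form. A fibre-preserving map between $S^q$-bundles over a connected finite complex, covering the identity and of degree $\pm1$ on a fibre, is a fibre homotopy equivalence.

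\section{Proof of the main theorem}\label{sec:4}

\subsection{CASE 1: projective bundles}
An isomorphism of the rings \eqref{eq:ringA} need not preserve the cohomology of the base. The next lemma locates the exceptions. Put $t=y+k_1u/r\in H^2(P(E);\Q)$.

\begin{lemma}\label{lem:special}
The lines $\Q x_1,\dots,\Q x_a$ are special in $H^*(P(E);\Q)$. There is exactly one further special line, namely $\Q t$, in each of the following cases:
\begin{enumerate}
\item[(i)] $u^2=0$; here $h(t)=r-1$;
\item[(ii)] $r=2$ and $u=\rho x_i\ne0$, where $\ell_i\ge3$ is odd; here $h(t)=\ell_i$.
\end{enumerate}
In all other cases there is no further special line.
\end{lemma}

\begin{proof}
The ideal $I=\langle x_1^{\ell_1+1},\dots,x_a^{\ell_a+1},f\rangle$ has finite codimension in a polynomial ring in $a+1$ variables. So these $a+1$ generators are minimal, and they form a basis of $I/VI$. It follows that each $\Q x_i$ is special, and that the height of any special line is one of $\ell_1,\dots,\ell_a,r-1$.

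If $u^2=0$, the ring is $H^*(X;\Q)\otimes\Q[t]/\langle t^r\rangle$, and Lemma~\ref{lem:tensor} applies. Let $u^2\ne0$. By the same lemma we may assume that $X=X_u$. In case (ii) the ring is then $\Q[x_i,t]/\langle x_i^{\ell_i+1},t^2-\rho^2x_i^2/4\rangle$. It has an automorphism exchanging $t$ and $\rho x_i/2$, so $\Q t$ is special of height $\ell_i$.

Conversely, let $\Q v$ be special and different from the $\Q x_i$. A line in $H^2(X;\Q)$ which is not special for $X$ is not special for $P(E)$. So we may scale $v$ to have the form $v=y+\beta$ with $\beta\in H^2(X;\Q)$. Put $\alpha=\beta-u$, so that $f=(v-\alpha)^{k_1}(v-\beta)^{k_2}$. Express $v^{r-1+j}$ in the basis $1,v,\dots,v^{r-1}$ over $H^*(X;\Q)$, and let $s_j$ be the coefficient of $v^{r-1}$. The relation $f=0$ gives
\[
\sum_{j\ge0}s_j=(1-\alpha)^{-k_1}(1-\beta)^{-k_2},
\]
and $s_j=0$ for $j\ge h(v)-r+2$.

If $h(v)=r-1$, the displayed sum is $1$. Taking logarithms gives $k_1\alpha+k_2\beta=0$ and $k_1\alpha^2+k_2\beta^2=0$. These force $u^2=0$, a contradiction. Hence $h(v)=\ell\ge r$, where $\ell=\ell_i$ for some $i$.

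Let $\alpha_i\ne\beta_i$ be the coefficients of $x_i$ in $\alpha$ and $\beta$, and consider the power series
\[
F(x)=\sum_j F_jx^j=(1-\alpha_ix)^{-k_1}(1-\beta_ix)^{-k_2}.
\]
Restriction to the $i$-th factor shows that $F_j=0$ for $\ell-r+2\le j\le\ell$. The series $(1-\alpha_ix)(1-\beta_ix)\,dF/dx$ is $F$ times a polynomial of degree at most one. So $(j+1)F_{j+1}$ is a linear combination of $F_j$ and $F_{j-1}$. If two consecutive coefficients vanished, $F$ would be a polynomial. This is impossible, as $1/F$ is a non-constant polynomial. Therefore $r=2$.

Now $0=F_\ell=(\beta_i^{\ell+1}-\alpha_i^{\ell+1})/(\beta_i-\alpha_i)$. Thus $\alpha_i=-\beta_i\ne0$ and $\ell$ is odd, so $\ell\ge3$. Moreover $s_j=\sum_{q=0}^j\alpha^q\beta^{j-q}$, so
\[
\alpha^{\ell+1}=s_{\ell+1}-\beta s_\ell=0,\qquad \beta^{\ell+1}=s_{\ell+1}-\alpha s_\ell=0.
\]
Since $\alpha_i$ and $\beta_i$ are non-zero, both $\alpha$ and $\beta$ have support $\{i\}$. We are in case (ii), and $v=y+u/2=t$.
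\end{proof}

\begin{proposition}\label{prop:proj}
Suppose that $H^*(P(E))\cong H^*(P(E'))$. Then either both are untwisted and they are diffeomorphic, or both are twisted, $r=r'$, and \eqref{eq:A} can be arranged.
\end{proposition}

\begin{proof}
Let $\phi\colon H^*(P(E'))\to H^*(P(E))$ be an isomorphism. We first show that $r=r'$ and that \eqref{eq:A} can be arranged whenever $\phi$ \emph{preserves the base}, meaning that it maps $H^*(X')$ onto $H^*(X)$.

By Lemma~\ref{lem:tensor} we may then assume that $X=X'$ and that $\phi$ is the identity on $H^*(X)$. Clearly $r=r'$ and $\phi(y')=\pm y+v$ with $v\in H^2(X)$. The presentation \eqref{eq:ringA} is unchanged when $(u',y')$ is replaced by $(-u',-y')$, and $u'\mapsto-u'$ is induced by a standard diffeomorphism. So we may take the sign to be $+$. The monic polynomials $f'(y+v)$ and $f(y)$ must then agree, that is, $c(E)=c(E'\otimes L_v)$. The first Chern classes give the congruence in \eqref{eq:A}. The two equations follow from
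\begin{equation}\label{eq:ch}
\operatorname{ch}(E)\exp(-c_1(E)/r)=r+\frac{k_1k_2}{2r}u^2+\frac{k_1k_2(k_2-k_1)}{6r^2}u^3+\cdots,
\end{equation}
because the left side does not change when $E$ is tensored with a line bundle.

The ring detects which case of Lemma~\ref{lem:special} occurs. Indeed, the special lines span $H^2$ only in cases (i) and (ii). The sum of their heights equals $\dim_\C P(E)$ in case (i) and exceeds it in case (ii). Outside these two cases both bundles are twisted and the special lines span $H^2(X;\Q)$, so $\phi$ preserves the base.

\emph{Case} (i). The space $H^2(P(E);\Q)$ is the direct sum of the special lines. Call one of them \emph{integral} if the projection onto it maps the lattice $H^2(P(E))$ into itself. If $P(E)$ is untwisted, all of them are integral, and their heights are the dimensions of the factors of $X\times\C P^{r-1}$. If it is twisted, we may write $u=\rho x_1$ with $\ell_1=1$ and $r\nmid k_1\rho$. Since $y=t-k_1\rho x_1/r$, the non-integral lines are exactly $\Q x_1$ and $\Q t$, of heights $1$ and $r-1$.

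This settles the untwisted case, and shows that $r=r'$ in the twisted case. If $r>2$, then $\phi(t')\in\Q t$, so $\phi$ preserves the base. If $r=2$, the heights of the integral lines show that we may take $X'=X$ and $u'=\rho'x_1$. Both $\rho$ and $\rho'$ are odd, so \eqref{eq:A} holds.

\emph{Case} (ii). Write $u=\rho x_1$. The lines $\Q x_1$ and $\Q t$ form the only pair of special lines whose generators have non-zero proportional squares. Comparing heights, we may again take $X'=X$ and $u'=\rho'x_1$. Primitive integral vectors on these two lines are $x_1$ and $\tau$, where $\tau=t$ for even $\rho$ and $\tau=2t$ for odd $\rho$. They span a sublattice of index $1$ or $2$, respectively, among the integral points of their plane. So the ring determines the parity of $\rho$. Finally $\tau^2=cx_1^2$, where $c=\rho^2/4$ or $c=\rho^2$, respectively. The ring determines $\{c,c^{-1}\}$, and $c\ge1$. Hence $\rho'=\pm\rho$, and \eqref{eq:A} holds.
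\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $H^*(M)\cong H^*(M')$. Then $\m=\m'$, and the subrings generated by $H^2$ are isomorphic. A non-trivial product of projective spaces is an untwisted projective bundle. So by Proposition~\ref{prop:proj}, $M'$ is neither untwisted nor in the second family, and \eqref{eq:A} can be arranged with $r=r'$.

Now assume \eqref{eq:A}. Then $u$ and $u'$ have the same support. This follows from Lemma~\ref{lem:power} if $u^2\ne0$, and from $k_1u\equiv k_1'u'\not\equiv0\pmod r$ if $u^2=u'^2=0$.

If $h(u)\le2$, put $v=(k_1u-k_1'u')/r$. By \eqref{eq:ch}, the bundles $E$ and $E'\otimes L_v$ have the same Chern classes on $X_u$. As $\dim X_u\le4$, they are isomorphic.

If $h(u)\ge3$, then $u'=\lambda u$ by Lemma~\ref{lem:power}. From \eqref{eq:A} we get $k_1k_2=\lambda^2k_1'k_2'$ and $k_2-k_1=\lambda(k_2'-k_1')$. Hence
\[
r^2=(k_2-k_1)^2+4k_1k_2=\lambda^2r^2.
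\]
If $\lambda=1$, then $E'=E$. If $\lambda=-1$, then $(k_1',k_2')=(k_2,k_1)$ and $E'\cong E\otimes L_{-u}$. In every case $P(E)\cong P(E')$, so $M$ and $M'$ are diffeomorphic.
\end{proof}

\subsection{CASE 2 (1): cohomology rings and homotopy types of sphere bundles}
Let $M$ and $M'$ be as in Theorem~\ref{thm:B}, and let $\phi\colon H^*(M')\to H^*(M)$ be an isomorphism. Then $\m=\m'$. By Lemma~\ref{lem:tensor}, we may and shall arrange that $X=X'$ and that $\phi$ is the identity on $H^*(X)$.

\begin{lemma}\label{lem:perm}
There is a permutation $\sigma$ of $\{0,\dots,b\}$ such that $\phi(z'_{\sigma(j)})\equiv\pm z_j$ modulo decomposable elements for all $j$.
\end{lemma}

\begin{proof}
Fix $m\in\m$. On the indecomposables of degree $2m$, the map $\phi$ is given by an invertible integral matrix: $\phi(z_i')\equiv\sum_jc_{ij}z_j$. Let $Y\subset M$ be the product of the $2m$-dimensional spheres in a fibre of $M\to X$. Decomposable classes of degree $2m$ vanish on $Y$, as do classes of positive degree from $X$. So \eqref{eq:ringB} gives
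\[
0=\phi(z_i')^2|_Y=2\sum_{j<j'}c_{ij}c_{ij'}z_jz_{j'}.
\]
Each row of $(c_{ij})$ thus has at most one non-zero entry, and $(c_{ij})$ is a signed permutation matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} (1)]
The restriction of $\phi(z'_{\sigma(0)})$ to $S(\xi)\subset M$ is $\epsilon z_0+\delta$, with $\epsilon=\pm1$ and $\delta\in H^{2n}(X)$. It satisfies $(\epsilon z_0+\delta)^2=e''(\epsilon z_0+\delta)$, where $e''=e'$ if $\sigma(0)=0$ and $e''=0$ otherwise. Comparing coefficients, we find $e=\epsilon(e''-2\delta)$ and $\delta^2=e''\delta$. Hence $e\equiv e''\pmod2$ and $e^2=e''^2$. If $\sigma(0)=0$, this is \eqref{eq:E}. Otherwise $e$ is even with square zero. The same argument for $\phi^{-1}$ then shows that $e'$ is too, so \eqref{eq:E} holds again.

Conversely, assume \eqref{eq:E}. If $n=n'$, then $z_0'\mapsto z_0+(e'-e)/2$ and $z_j'\mapsto z_j$ $(j>0)$ define an isomorphism of $H^*(X)$-algebras. If $n\ne n'$, the same formula identifies each of the two rings with $H^*(X\times S^\m)$ as an $H^*(X)$-algebra.
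\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} (3)]
The condition is clearly sufficient. Suppose that $\phi$ is induced by a homotopy equivalence $M\to M'$.

Let $\sigma(0)\ne0$. Compose $S(\xi)\subset M\to M'$ with the projection onto the sphere factor with index $\sigma(0)$. By Lemma~\ref{lem:perm}, the resulting map $S(\xi)\to S^{2n}$ has degree $\pm1$ on a fibre. By Dold's theorem, $S(\xi)$ is fibre homotopy trivial. Since $\sigma^{-1}(0)\ne0$, a homotopy inverse gives the same conclusion for $S(\xi')$.

Let $\sigma(0)=0$. Then $n=n'$. The composite $F\colon S(\xi)\subset M\to M'\to S(\xi')$ induces the identity on $H^*(X)$, and $F^*z_0'=\pm z_0+\delta$. Let $\pi\colon S(\xi)\to X$ be the projection and let $c\colon X\to\C P^\infty$ classify $u'$. The bundle $\eta'$ is the pull-back under $c$ of a bundle $\zeta$, so there is a bundle map $\bar c\colon S(\xi')\to S(\zeta\oplus\R)$. The projection of $\bar cF$ to $\C P^\infty=K(\Z,2)$ is homotopic to $c\pi$, as both maps represent $\pi^*u'$. Lifting the homotopy, we obtain a map $F_1\colon S(\xi)\to S(\xi')$ over $X$ with $\bar cF_1\simeq\bar cF$. The class $z_0'$ lies in the image of $\bar c^*$, so $F_1^*z_0'=F^*z_0'$. By Dold's theorem, $F_1$ is a fibre homotopy equivalence.
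\end{proof}

\subsection{CASE 2 (2): diffeomorphism types of sphere bundles}
The three classes in \eqref{eq:C} are
\begin{equation}\label{eq:wp}
w_2(\xi)=ku \bmod 2,\qquad p_1(\xi)=ku^2,\qquad p_1(\xi)^2-2p_2(\xi)=ku^4.
\end{equation}
The next lemma follows the case division of \cite[Section 4]{CK}, with $h(u)$ in place of $\ell$.

\begin{lemma}\label{lem:bundle}
If \eqref{eq:C} holds and $n\le n'$, then $\xi'\cong\xi\oplus\R^{2n'-2n}$.
\end{lemma}

\begin{proof}
After adding the trivial summand to $\xi$, we may assume that $n=n'$.

If $u^2=0$, then $u'^2=0$, and each bundle is trivial or is pulled back from a factor $\C P^1$. Such a bundle of rank at least $5$ is determined by $w_2$. So let $u^2\ne0$. By Lemma~\ref{lem:power} we have $X_u=X_{u'}$. If $h(u)\ge3$, we also have $u'=\lambda u$ with $\lambda\in\Q$, and $k=\lambda^2k'$.

If $h(u)\ge4$, then also $k=\lambda^4k'$. If $h(u)=3$ and $n=2$, then $\lambda^2=k/k'\in\{\frac12,1,2\}$. In both cases $\lambda=\pm1$ and $k=k'$, so the real bundles are isomorphic.

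In the remaining cases $\dim X_u\le6$ and $2n+1>\dim X_u$. It is then enough to show that $\xi-\xi'$ vanishes in $\widetilde{KO}(X_u)$. Since its class $w_2$ is zero, it vanishes on the $2$-skeleton and lifts to the quotient of $X_u$ by the $2$-skeleton. This quotient has the same $H^4$ as $X_u$, and its cells of positive dimension have dimension $4$ or $6$. The lift has $p_1=0$. As $p_1$ is injective on $\widetilde{KO}(S^4)$ and $\widetilde{KO}(S^6)=0$, the lift is zero.
\end{proof}

We now move the twisting from one sphere to another.

\begin{lemma}\label{lem:swap}
If $S(\xi)$ is fibre homotopy trivial and $m>n$, then $S(\xi)\times S^{2m}$ is diffeomorphic to $S(\xi\oplus\R^{2m-2n})\times S^{2n}$.
\end{lemma}

\begin{proof}
We use the following facts from smooth surgery theory \cite{Br,Wa}. A homotopy equivalence of compact manifold pairs with target $(W,\partial W)$ has a normal invariant in $[W,G/O]$. This invariant is compatible with restriction to the boundary and with taking the product with an identity map. If $W$ is closed, simply connected and of even dimension $d\ge6$, then $L_{d+1}(\Z)=0$. By the surgery exact sequence, two homotopy equivalences to such a $W$ with the same normal invariant have diffeomorphic sources.

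Let $\psi\colon S(\xi)\to X\times S^{2n}$ be a fibre homotopy equivalence. Its radial extension $\Psi\colon D(\xi)\to X\times D^{2n+1}$ is a homotopy equivalence of pairs. The normal invariant of $\Psi$ is the pull-back of some $\theta\in[X,G/O]$, and hence so is that of $\psi$. After rounding corners, $\Psi\times\mathrm{id}_{D^{2m-2n}}$ restricts on the boundary to a homotopy equivalence
\[
\psi'\colon S(\xi\oplus\R^{2m-2n})\to X\times S^{2m},
\]
whose normal invariant is again the pull-back of $\theta$. After reordering factors, $\psi\times\mathrm{id}_{S^{2m}}$ and $\psi'\times\mathrm{id}_{S^{2n}}$ are therefore homotopy equivalences to $W=X\times S^{2n}\times S^{2m}$ with the same normal invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} (2) and (4)]
If $\phi$ preserves $w_2$, $p_1$ and $p_2$, then \eqref{eq:C} holds by \eqref{eq:char} and \eqref{eq:wp}, and \eqref{eq:E} holds by the proof of (1). Conversely, \eqref{eq:E} gives an isomorphism of $H^*(X)$-algebras. Under \eqref{eq:C}, this isomorphism preserves all real characteristic classes by Lemma~\ref{lem:bundle}. This proves (2).

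Suppose that a homotopy equivalence $M\to M'$ preserves $p_1$ and $p_2$, as a diffeomorphism does. It preserves $w_2$ by Wu's formula, so \eqref{eq:C} can be arranged. By (3), either $n=n'$ or both sphere bundles are fibre homotopy trivial. Thus the condition in (4) holds. Conversely, this condition gives a diffeomorphism, by Lemma~\ref{lem:bundle} if $n=n'$, and by Lemmas~\ref{lem:bundle} and~\ref{lem:swap} if $n\ne n'$.
\end{proof}

\subsection{Rigidity}

\begin{example}\label{ex:12}
For $n\ge2$, let $N_n=S(L_x\oplus\R^{2n-1})$ be the non-trivial linear $S^{2n}$-bundle over $\C P^1$. It is not fibre homotopy trivial, because $w_2(\xi)\neq0$. For $m\ge3$, consider
\[
N_2\times S^{2m}\quad\text{and}\quad N_m\times S^4.
\]
Both have the cohomology ring of $S^2\times S^4\times S^{2m}$, with $p=1$ and $w=1+x$. By Theorem~\ref{thm:B} (3) they are not homotopy equivalent. In fact $Sq^2$ is non-zero on $H^4(-;\Z/2)$ for the first and zero for the second.

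More generally, let $\m=\{2,\dots,s+1\}$. The $s$ manifolds $B(\C P^1,\m;n,1,x)$ with $n\in\m$ have the same ring and the same real characteristic classes, and no two of them are homotopy equivalent.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The twisted manifolds of the first family are cohomologically rigid by Theorem~\ref{thm:A}. So are the products of projective spaces, by Proposition~\ref{prop:proj}. It remains to compare manifolds of the second family with each other.

(1) A homeomorphism preserves the rational Pontrjagin classes by Novikov's theorem, and our cohomology groups are torsion free. In the proof of Theorem~\ref{thm:B} (4) we saw that a homotopy equivalence preserving $p_1$ and $p_2$ implies a diffeomorphism.

(2) and (3). By Theorem~\ref{thm:B} (2) and (4), the diffeomorphism type is determined by the ring, the real characteristic classes and the number $n\in\m$. This gives the bound. If two values of $n$ occur, then \eqref{eq:E} shows that $H^*(M)\cong H^*(X\times S^\m)$. If in addition $\dim M\le10$, then $\m=\{2,3\}$ and $X$ is a point, so both manifolds are $S^4\times S^6$. The other assertions follow from Example~\ref{ex:12}.

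(4) Let $M=B(X,\m;n,k,u)$. If $X$ is a point, then $M=S^\m$ is rigid. Assume that $X$ is not a point.

Suppose that $e^2=0$. If $e$ is even, then $M$ has the same ring as both $B(X,\m;n,1,0)$ and $B(X,\m;n,1,x_1)$, which are not diffeomorphic. If $e$ is not even, then $k=n$ and $u^2\ne0$, and $M$ has the same ring as $B(X,\m;n,n,3u)$. These two are not diffeomorphic, because $nu^2$ and $9nu^2$ have different divisibilities. So $M$ is not rigid.

Suppose that $e^2\ne0$, that is, $k=n$ and $h(u)\ge2n$. Then \eqref{eq:E} says that $k'=n'=n$, $u'^{2n}=u^{2n}$ and $u'^n\equiv u^n\pmod2$. As $h(u)\ge4$, Lemma~\ref{lem:power} shows that \eqref{eq:C} is then equivalent to $u'=\pm u$. By the same lemma this is automatic if $h(u)>2n$. For $h(u)=2n$ we obtain the condition in (d).
\end{proof}

The proviso in (d) always holds if $a=1$, but not in general. Over $\C P^2\times\C P^2$ with $n=2$, it fails for $u=x_1+9x_2$, as $v=3x_1+3x_2$ shows.

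\subsection{Fibre homotopy triviality}
We now examine the condition in Theorem~\ref{thm:B} (4). Let $G_q$ be the monoid of self-equivalences of $S^{q-1}$, let $SG_q$ be its identity component, and let $G=\varinjlim G_q$. The homomorphism $J\colon KO(X)\to[X,BG]$ assigns to a bundle its stable fibre homotopy type.

\begin{proposition}\label{prop:fht}
Let $\xi=kL_u\oplus\R^{2n-2k+1}$, with $n\ge2$ and $u=\sum\rho_ix_i$.
\begin{enumerate}
\item If $n\ge h(u)$, then $S(\xi)$ is fibre homotopy trivial if and only if $J(kL_u)=0$.
\item If $h(u)\le3$, then $J(kL_u)=0$ if and only if
\begin{equation}\label{eq:cong}
2\mid k\rho_i\ \text{ for all } i,\qquad 24\mid k\rho_i^2\ \text{ if }\ell_i\ge2,\qquad 24\mid k\rho_i\rho_j\ \text{ if } i\ne j.
\end{equation}
\item Let $h(u)\le3$ and assume \eqref{eq:cong}. Then $S(\xi)$ fails to be fibre homotopy trivial exactly when $X_u=\C P^3$, $k=n=2$ and $u=\rho x$ with $\rho\equiv6\pmod{12}$.
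\end{enumerate}
\end{proposition}

\begin{proof}
Since $X_u$ is a retract of $X$, we may assume that $X=X_u$. Statement (1) holds because $BG_{2n+1}\to BG$ is $(2n+1)$-connected.

(2) As $\pi_6(BG)=\pi_5^s=0$, we may restrict to the $4$-skeleton. There
\[
L_u-1=\sum_i\omega_i+\sum_{i<j}\omega_i\omega_j,\qquad \omega_i=L_{\rho_ix_i}-1.
\]
The realification of $\omega_i$ is pulled back from $\rho_i$ times a generator of $\widetilde{KO}(S^2)$ if $\ell_i=1$, and from $\rho_i^2$ times a generator of $\widetilde{KO}(\C P^2)=\Z$ if $\ell_i\ge2$. That of $\omega_i\omega_j$ is pulled back from $\rho_i\rho_j$ times a generator of $\widetilde{KO}(S^4)$. The $J$-images of these three generators have orders $2$, $24$ and $24$; see \cite{AW} for $\C P^2$. So \eqref{eq:cong} is sufficient. For necessity, restrict to the factors and to their products $\C P^1\times\C P^1$, and use the injectivity of $[S^4,BG]\to[S^2\times S^2,BG]$.

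(3) By (1) we may assume that $n=2$ and $\dim X=6$. The bundle $\xi$ is spin, and $\operatorname{Spin}(5)=Sp(2)$. Hence $S(\xi)$ is the quaternionic projective bundle $\HH P(U)$ of a quaternionic plane bundle $U$. Let $Q(L)=L\oplus\bar L$ denote the quaternionification of $L$. From the weights of the spin representation,
\[
U=2Q(L_{u/2})\ \text{ if } k=1,\qquad U=Q(L_u)\oplus\HH\ \text{ if } k=2.
\]
We identify $KSp$ with $KO^4$.

\emph{Step 1. For any quaternionic plane bundle $U$ over $X$, if $\HH P(U)$ is fibre homotopy trivial, then $[U]$ is divisible by $2$ in $KO^4(X)$.}
Over $\HH P(U)$ we have $U=H\oplus H'$, where $H$ is the tautological bundle. The classes $1$ and $\gamma=H-\HH$ form a basis of $KO^*(\HH P(U))$ over $KO^*(X)$. Put $\gamma'=H'-\HH$ and $\kappa=\gamma+\gamma'=U-2\HH$. The product $H\cdot H'\in KO^8=KO^0$ is the class of the vertical tangent bundle $\operatorname{Hom}_\HH(H,H')$. This class comes from $X$, as it does for any linear sphere bundle. Hence $\gamma\gamma'$ comes from $X$, and $\gamma^2\equiv\kappa\gamma$ modulo $KO^*(X)$.

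A trivialization gives a map $\HH P(U)\to S^4$. It pulls a generator of $\widetilde{KO}{}^4(S^4)$ back to a class $\lambda\gamma+\mu$ of square zero, where $\mu\in KO^4(X)$ and $\lambda\in KO^0(X)$ has rank $\pm1$. In particular $\lambda$ is a unit. The coefficient of $\gamma$ in the square is $\lambda^2\kappa+2\lambda\mu$. So $\kappa=-2\lambda^{-1}\mu$, as required.

\emph{Step 2. Changing $U$ on the top cell gives a bundle $U_0$ with $\HH P(U_0)$ fibre homotopy trivial.}
The map $X\to BSG_5$ classifying $S(\xi)$ is null on the $4$-skeleton, by (2) and stability. So it differs from a constant map by an element of $\pi_6(BSG_5)$. By Haefliger \cite{H}, the triad group $\pi_{j+1}(SG;SO,SG_q)$ vanishes for $q\ge3$ and $2q>j+3$. Thus $\pi_5(SG_5,SO(5))$ injects into $\pi_5(G/O)=0$, and $\pi_6(BSp(2))=\pi_6(BSO(5))\to\pi_6(BSG_5)$ is onto. This gives $U_0$.

\emph{Step 3.}
We have $[U_0]-[U]=c^*\delta$, where $c\colon X\to S^6$ collapses the $4$-skeleton and $\delta\in\widetilde{KO}{}^4(S^6)=\Z/2$. Quaternionic plane bundles over $X$ are in the stable range, so $U\cong U_0$ if $c^*\delta=0$. If $X=\C P^2\times\C P^1$, then $c^*\delta$ is always zero. Indeed, the Atiyah--Hirzebruch differential $Sq^2\colon H^4(X;KO^{-1})\to H^6(X;KO^{-2})$ is onto.

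Otherwise $X$ is $(\C P^1)^3$ or $\C P^3$, and is spin. Let $\alpha\colon KO^4(X)\to KO^{-2}(\mathrm{pt})=\Z/2$ be the push-forward, which is the invariant used by Atiyah and Rees \cite{AR}. The composite $\alpha c^*$ is an isomorphism, and $\alpha(U_0)=0$ by Step 1. So $\alpha(U)=0$ implies $U\cong U_0$. Together with Step 1, this shows that $S(\xi)$ is fibre homotopy trivial if and only if $\alpha(U)=0$.

For $k=1$ we clearly have $\alpha(U)=0$. The map $Q$ is the realification $K^4\to KO^4$, which commutes with push-forward. So $\alpha(Q(L_v))$ is the parity of $\langle\exp(v)\hat A(X),[X]\rangle$, and $\alpha(\HH)=0$. Let $k=2$. For $X=(\C P^1)^3$ we get $\alpha(U)\equiv\rho_1\rho_2\rho_3$, which is even by \eqref{eq:cong}. For $X=\C P^3$, condition \eqref{eq:cong} says that $6\mid\rho$, and $\alpha(U)\equiv(\rho^3-\rho)/6$ is odd exactly when $\rho\equiv6\pmod{12}$.
\end{proof}

If $n\ne n'$, then $\dim M\ge2h(u)+10$. Hence the diffeomorphism classification is given entirely by equations and congruences in dimensions up to $16$.

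\begin{example}\label{ex:14}
Over $\C P^2$, the $14$-manifolds
\[
S(L_{\rho x}\oplus\R^3)\times S^6\quad\text{and}\quad S(L_{\rho x}\oplus\R^5)\times S^4
\]
have the same ring and the same real characteristic classes for every $\rho$. They are diffeomorphic if $12\mid\rho$, and are not even homotopy equivalent otherwise.
\end{example}

\begin{example}\label{ex:16}
Over $\C P^3$, consider the $16$-manifolds
\[
M=S(2L_{6x}\oplus\R)\times S^6\quad\text{and}\quad M'=S(2L_{6x}\oplus\R^3)\times S^4.
\]
Here $e=36x^2$ and $e'=0$, so they have the same ring and the same real characteristic classes. The space $S(\xi)$ is stably the wedge of $X$ and the Thom space of $\eta$, and $J(2L_{6x})=0$. Thus both manifolds have the stable homotopy type of $\C P^3\times S^4\times S^6$. Nevertheless they are not homotopy equivalent, by Theorem~\ref{thm:B} (3) and Proposition~\ref{prop:fht} (3).
\end{example}

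\section{Further study}\label{sec:5}

Fibre homotopy triviality cannot be avoided in the classification. For $k<n<n'$, Theorem~\ref{thm:B} (4) shows that it holds for $S(\xi)$ precisely when $B(X,\{n,n'\};n,k,u)$ and $B(X,\{n,n'\};n',k,u)$ are diffeomorphic. For $n\ge h(u)$ it is a question about the $J$-homomorphism, whose kernel is determined by the Adams operations on $KO(X)$ \cite{Q}. When $h(u)\ge4$ and $n<h(u)$, we do not have a numerical form of the condition.

\begin{problem}
Express the fibre homotopy triviality of $S(kL_u\oplus\R^{2n-2k+1})$ by congruences when $h(u)\ge4$ and $n<h(u)$.
\end{problem}

Kuroki's list \cite{K} also contains manifolds with non-trivial fundamental group. They lie outside $\tM$ and are not treated here.

\begin{problem}
Does Theorem~\ref{thm:main} (1) hold for torus manifolds with codimension one extended actions which are not simply connected?
\end{problem}

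\begin{thebibliography}{99}

\bibitem{AW} J. F. Adams and G. Walker, \emph{On complex Stiefel manifolds}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 81--103.

\bibitem{AR} M. F. Atiyah and E. Rees, \emph{Vector bundles on projective 3-space}, Invent. Math. \textbf{35} (1976), 131--153.

\bibitem{Br} W. Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.

\bibitem{CHJ} S. Choi, T. Hwang and H. Jang, \emph{Strong cohomological rigidity of Bott manifolds}, Adv. Math. (2025).

\bibitem{CK} S. Choi and S. Kuroki, \emph{Topological classification of torus manifolds which have codimension one extended actions}, Algebr. Geom. Topol. \textbf{11} (2011), 2655--2679; arXiv:0906.1335.

\bibitem{CMS} S. Choi, M. Masuda and D. Y. Suh, \emph{Topological classification of generalized Bott towers}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1097--1112.

\bibitem{CMS2} S. Choi, M. Masuda and D. Y. Suh, \emph{Rigidity problems in toric topology, a survey}, arXiv:1102.1359.

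\bibitem{CS} S. Choi and D. Y. Suh, \emph{Strong cohomological rigidity of a product of projective spaces}, arXiv:0912.4791.

\bibitem{D} A. Dold, \emph{\"Uber fasernweise Homotopie\"aquivalenz von Faserr\"aumen}, Math. Z. \textbf{62} (1955), 111--136.

\bibitem{FGIL} X. Fu, T. Gong, S. O. Ivanov and Y. Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

\bibitem{H} A. Haefliger, \emph{Differentiable embeddings of $S^n$ in $S^{n+q}$ for $q>2$}, Ann. of Math. \textbf{83} (1966), 402--436.

\bibitem{HT} A. Higashitani and B. Tu, \emph{Signed fan equivalence and cohomological rigidity for certain generalized Bott manifolds}, arXiv:2612.14338.

\bibitem{K} S. Kuroki, \emph{Classification of torus manifolds with codimension one extended actions}, Transform. Groups \textbf{16} (2011), 481--536.

\bibitem{Q} D. Quillen, \emph{The Adams conjecture}, Topology \textbf{10} (1971), 67--80.

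\bibitem{Wa} C. T. C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem{W1} M. Wiemeler, \emph{Torus manifolds with non-abelian symmetries}, arXiv:0911.4936.

\bibitem{W2} M. Wiemeler, \emph{Exotic torus manifolds and equivariant smooth structures on quasitoric manifolds}, arXiv:1110.1168.

\end{thebibliography}
\end{document}
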